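\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}

\title{Constant-Degree Lossless Expanders with Polynomial Imbalance\\ for Sets of Polylogarithmic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

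\begin{document}
\maketitle

\begin{abstract}
A bipartite graph of left degree $D$ is a $(K,\eps)$-lossless expander if every set $S$ of at most $K$ left vertices has at least $(1-\eps)D|S|$ neighbors. Applications in coding theory and cryptography call for such graphs with constant degree and polynomial imbalance, that is, with $N$ vertices on the left and only $N^\alpha$ on the right. Random graphs have these properties for $K=N^{\Omega(1)}$. Efficient error-free constructions are far behind: the method of Applebaum and Kachlon reaches $K=O(\log\log N/\log\log\log N)$.

We improve the set size exponentially. For all constants $\alpha,\eps>0$ and $C\geq1$, we give a deterministic polynomial-time construction of constant degree with $K=(\log N)^C$. For $K=O(\log N/\log\log N)$, our degree is $O(1/(\alpha\eps))$, which is optimal. More generally, for every constant $\delta>0$ we handle any $K$ up to a small power of $N$ after $2^{O(K^\delta)}$ steps of preprocessing. Reaching $K=N^{\Omega(1)}$ in deterministic polynomial time remains open.

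As consequences, we sample expanders with $K=N^{\Omega(1)}$ with failure probability $2^{-(\log N)^C}$. We also obtain explicit codes with constant column weight, rate $1-1/\poly(N)$ and polylogarithmic distance, and explicit $\mathsf{NC}^0$ generators of polynomial stretch that fool circuits of any fixed depth.
\end{abstract}

\section{Introduction}

Many algorithms and codes are built on a sparse bipartite graph in which small sets have many neighbors. The strongest form of this requirement asks that almost every edge leaving a small set lead to a different vertex.

\begin{definition}
A bipartite graph of left degree $D$ is a \emph{$(K,\eps)$-lossless expander} if every set $S$ of at most $K$ left vertices satisfies $|\Gamma(S)|\geq(1-\eps)D|S|$, where $\Gamma(S)$ is the set of neighbors of $S$.
\end{definition}

Write $N$ and $M$ for the numbers of left and right vertices. We would like $D$ to be a constant, and at the same time we would like \emph{polynomial imbalance}: $M\leq N^\alpha$ for a small constant $\alpha>0$. This combination is what one needs for generators of polynomial stretch in which each output bit reads a constant number of seed bits \cite{Gol11,MST06,AR16}. It is also what one needs for highly independent hashing with constantly many memory probes \cite{Sie04}, and for low-density parity-check codes of rate $1-1/\poly(N)$ \cite{SS96,AK19}. A random graph achieves it with $K=N^{\Omega(1)}$. Finding such a graph deterministically is a long-standing open problem.

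Each of the two requirements can be met separately. Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW02} constructed lossless expanders of constant degree when $N/M$ is constant, and there are now other constructions in that regime \cite{CRT23,Gol24,HLMRZ25}. Their degrees grow with $N/M$. For large imbalance, Guruswami, Umans and Vadhan \cite{GUV09}, improving on \cite{TUZ07}, achieved degree $\polylog N$. Kalev and Ta-Shma \cite{KT22} gave another construction with similar parameters.

When both requirements are imposed, little is known even for very small $K$. The method of conditional expectations takes time $N^{O(K)}$, which is polynomial only for constant $K$. Applebaum and Kachlon \cite{AK19} went beyond constant $K$ by designing a distribution on graphs whose small subgraphs can be tested efficiently. This certifies expansion for $K=O(\log\log N/\log\log\log N)$. To the best of our knowledge, no polynomial-time construction was known for larger $K$, even by a zero-error randomized algorithm.

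Small sets matter for two reasons. First, they are the bottleneck in sampling. A random constant-degree graph fails to expand with probability $1/\poly(N)$, and sets of constant size account for almost all of this probability. Second, $K\approx\log N$ is a natural threshold. A generator whose small sets of outputs are dependent is distinguishable from uniform, and $\polylog N$-wise independence is enough to fool constant-depth circuits \cite{Bra10}. It is also the point at which even an algorithm with running time $2^{K}$ stops being efficient.

In this paper, we cross that threshold.

\subsection{Our results}

\subsubsection*{Explicit constructions}

Our main theorem handles sets of any polylogarithmic size.

\begin{theorem}[Explicit expanders for polylogarithmic sets]\label{thm:main}
For all constants $\alpha,\eps\in(0,1)$ and $C\geq1$, there is a constant $D$ such that the following holds. For every sufficiently large $N$, one can construct in deterministic time $N\cdot\polylog N$ a $((\log N)^C,\eps)$-lossless expander with $N$ left vertices, at most $N^\alpha$ right vertices, and left degree $D$.
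\end{theorem}

This is a special case of a result for general $K$, in which the cost of finding the graph does not depend on $N$ and is subexponential in $K$.

\begin{theorem}[Expanders from subexponential preprocessing]\label{thm:general}
For all constants $\alpha,\eps,\delta\in(0,1)$, there are constants $D$ and $c>0$ such that the following holds. For every sufficiently large $N$ and every integer $2\leq K\leq N^c$, there is a $(K,\eps)$-lossless expander with $N$ left vertices, at most $N^\alpha$ right vertices, and left degree $D$, with the following properties.
\begin{itemize}
\item The graph is described by a table of size $\poly(K)$, which can be computed deterministically in time $2^{O(K^\delta)}$.
\item Given access to the table, the neighbors of any left vertex can be computed in time $\polylog N$.
\end{itemize}
\end{theorem}

Three settings are worth noting. For $K=(\log N)^C$, the preprocessing takes time $N^{o(1)}$. For $K=(\log\log N)^C$, it takes time $\polylog N$, so the graph is strongly explicit. For $K=N^c$, we get expansion of polynomially large sets in time $2^{O(K^\delta)}$, as opposed to $N^{O(K)}$. The last setting is of course not polynomial time, so we do not resolve the full problem.

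The degree in Theorem~\ref{thm:main} depends on $C$. For slightly sublogarithmic sets, we match the degree of a random graph up to an absolute constant factor.

\begin{theorem}[Explicit expanders of optimal degree]\label{thm:optimal}
There is a universal constant $A$ such that the following holds for all constants $\alpha,\eps\in(0,1)$. For every sufficiently large $N$, one can construct in deterministic time $\poly(N)$ a $(\log N/\log\log N,\eps)$-lossless expander with $N$ left vertices, at most $N^\alpha$ right vertices, and left degree $D\leq A/(\alpha\eps)$.
\end{theorem}

\subsubsection*{Applications}

Applebaum and Kachlon used their result on small sets to sample expanders for polynomially large sets with negligible failure probability, roughly $N^{-\log\log N/\log\log\log N}$. Following their approach, we reduce the failure probability to any inverse quasipolynomial, although our constant degree is larger than theirs.

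\begin{theorem}[Sampling with quasipolynomially small error]\label{thm:sampler}
For all constants $\alpha,\eps,\eta\in(0,1)$ and $C\geq1$, there are a constant $D$ and a randomized $\poly(N)$-time algorithm such that the following holds for all sufficiently large $N$. The algorithm outputs a graph with $N$ left vertices, at most $N^\alpha$ right vertices, and left degree $D$. Except with probability $2^{-(\log N)^C}$, this graph is an $(N^{(1-\eta)\alpha},\eps)$-lossless expander.
\end{theorem}

Standard arguments also turn Theorem~\ref{thm:main} into explicit codes and generators.

\begin{corollary}[Sparse parity checks]\label{cor:codes}
For all constants $\alpha\in(0,1)$ and $C\geq1$, there is a constant $D$ such that, for all sufficiently large $N$, one can construct in deterministic polynomial time a $0/1$ matrix with $N$ columns, at most $N^\alpha$ rows, and $D$ ones per column, in which any $(\log N)^C$ columns are linearly independent over every field.
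\end{corollary}

\begin{corollary}[Local generators for constant-depth circuits]\label{cor:prg}
For all constants $\alpha\in(0,1)$ and $d\geq1$, there is a constant $D$ such that, for all sufficiently large $N$, one can construct in deterministic polynomial time a generator with $N$ output bits and at most $N^\alpha$ seed bits, where each output bit is the XOR of $D$ seed bits. It fools all circuits of depth $d$ and size $N^{\log N}$ with error $N^{-\log N}$.
\end{corollary}

\subsubsection*{Impossibility results}

Two elementary observations put these results in context. First, $D\geq(1/\alpha-1)/(2\eps)$ is necessary already for $K=2$ (Proposition~\ref{prop:degree}), so the degree in Theorem~\ref{thm:optimal} has the right order. Second, no graph whose neighbor functions are $\F_2$-linear and compressing can expand losslessly on sets of size $2^D$ (Proposition~\ref{prop:linear}). Our construction is therefore necessarily nonlinear.

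\paragraph{Organization}
Section~\ref{sec:overview} describes the ideas informally, and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:decoding} collects three lemmas about recovering a random variable from partial information. We use them in Section~\ref{sec:explicit} to prove Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:optimal}. The applications appear in Section~\ref{sec:applications}, the impossibility results in Section~\ref{sec:impossibility}, and some open problems in Section~\ref{sec:open}.

\section{Overview of our techniques}\label{sec:overview}

We use the language of lossless condensers \cite{TUZ07}. Let $N=2^n$. We want a constant number of functions $h_y:\zo^n\to\zo^{\alpha n}$, indexed by a \emph{seed} $y$, such that on any set $S$ of size at most $K$, a typical $h_y$ is nearly injective. Equivalently, if $\X$ is uniform on $S$, then a decoder who knows $S$ and $y$ should usually be able to recover $\X$ from $h_y(\X)$. This view of a condenser as a compression scheme is well known \cite{Che09,BZ23}. Our decoders appear only in the analysis, so they need not be efficient.

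\subsection*{High-level plan}

A condenser $g$ for $b$-bit strings and sets of size $K_0$ can be found in time $2^{O(bK_0)}$, and its number of seeds depends only on its compression ratio and its error. Taking $b=O(\log K_0)$, we can afford $K_0\approx\log N/\log\log N$. Small objects found by search are a familiar ingredient in lossless expanders \cite{CRVW02}. Here we face two problems. The inputs have $n$ bits instead of $b$, and the sets have size $K$ instead of $K_0$. We must solve both while increasing the number of seeds by only a constant factor.

\subsection*{A detailed description of our condenser}

\paragraph{Longer inputs}
The obvious idea is to cut the input into blocks and apply $g$ to each one. With an independent seed for every block, as in Siegel's product construction \cite{Sie04}, the degree is exponential in the number of blocks. With a single shared seed, each block can be decoded with a small error probability $\eps_0$, but these errors add up over the blocks.

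We share the seed, but first encode the input with an error-correcting code, as in code concatenation \cite{For66}. The decoder guesses each block separately, and then corrects its mistakes using the code. The expected \emph{fraction} of wrong guesses is $\eps_0$. By Markov's inequality, decoding therefore fails with probability $O(\eps_0)$, regardless of the number of blocks and of how the mistakes are correlated. This already proves Theorem~\ref{thm:optimal}.

\paragraph{Larger sets}
This argument does not really need $S$ to be small. It only needs a typical \emph{single block} of the codeword to have entropy much less than $\log K_0$. Moreover, that entropy may be conditioned on any side information that the decoder has, as long as the side information does not depend on the seed of $g$.

We supply such information by revealing a few blocks in the clear. The pinning lemma \cite{Mon08,RT12} says that if a tuple of random variables has total entropy $\log K$, then after $s$ random coordinates are revealed, a typical coordinate has entropy at most $(\log K)/(s+1)$. If $K=K_0^{O(1)}$, a constant $s$ suffices.

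Choosing $s$ positions from the whole codeword would take too many seeds. Instead, we split the codeword into groups of $L$ blocks, where $L\gg s$ is a constant, and reveal the same $s$ positions in every group. This multiplies the number of seeds by $L^s$ and reveals only an $s/L$ fraction of the codeword. Once again, sharing the random choice among the groups is harmless, because we only need to bound the expected fraction of wrong guesses. Thus a condenser for sets of size $K^{\delta/2}$ yields one for sets of size $K$, which gives Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Logarithms are base $2$, and $[r]=\{1,\dots,r\}$. Bold letters denote random variables, all of which have finite support. For $w,w'\in\Sigma^r$, we write $\dist(w,w')$ for the fraction of coordinates in which they differ. We may assume that the constants in our theorems are rational, since we can always make the requirements slightly stronger. Hidden constants may depend on them unless we say otherwise.

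\subsection{Entropy}

We write $H(\W)$ for Shannon entropy and $H(\W\mid\Z)$ for conditional entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that a variable taking at most $K$ values has entropy at most $\log K$. The error of the best guess for $\W$ given $\Z$ is denoted
\[
\err(\W\mid\Z):=\min_{\varphi}\Pr[\varphi(\Z)\neq\W],
\]
where the minimum is over all functions $\varphi$.

\subsection{Condensers}

\begin{definition}[Lossless condenser]
Let $Y$ be a finite set of seeds. A family $h=(h_y)_{y\in Y}$ of functions $h_y:\zo^n\to\zo^m$ is \emph{$(K,\eps)$-lossless} if every $S\subseteq\zo^n$ with $|S|\leq K$ satisfies
\[
\E_{y\in Y}\,|h_y(S)|\geq(1-\eps)|S|.
\]
\end{definition}

Such a family defines a bipartite graph with left side $\zo^n$ and right side $Y\times\zo^m$, where $x$ is joined to $(y,h_y(x))$ for each $y\in Y$. Since $|\Gamma(S)|=\sum_y|h_y(S)|$, this graph is a $(K,\eps)$-lossless expander of left degree $|Y|$. It remains one if left vertices are deleted. This gives the following.

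\begin{fact}\label{fact:graph}
Fix $\alpha\in(0,1)$ and $D$. Let $N$ be sufficiently large and let $n=\lceil\log N\rceil$. A $(K,\eps)$-lossless family of $D$ functions from $n$ bits to at most $\alpha n/2$ bits yields a $(K,\eps)$-lossless expander with $N$ left vertices, at most $N^\alpha$ right vertices, and left degree $D$.
\end{fact}

\subsection{Codes}

We need any explicit family of asymptotically good binary codes.

\begin{theorem}[\cite{Jus72}]\label{thm:justesen}
There are universal constants $c_0\geq1$ and $\delta_0\in(0,1)$ such that, for every $n$, there is a $\poly(n)$-time computable map $\zo^n\to\zo^{n'}$ with $n\leq n'\leq c_0n$, under which the images of distinct inputs differ in at least $\delta_0n'$ positions.
\end{theorem}

Throughout the paper, we let $R:=2c_0$ and $\Delta:=\delta_0/2$. Both are universal constants.

\begin{lemma}[Codes with long blocks]\label{lem:code}
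Let $n,b,L$ be positive integers with $bL\leq n$. There is a $\poly(n)$-time computable map $\Enc:\zo^n\to(\zo^b)^r$ such that $L$ divides $r$, $rb\leq Rn$, and $\dist(\Enc(x),\Enc(x'))\geq\Delta$ whenever $x\neq x'$.
\end{lemma}

\begin{proof}
Apply the code from Theorem~\ref{thm:justesen}, append zeros to reach the next multiple of $bL$, and cut the result into $r$ blocks of $b$ bits. Then $rb\leq n'+bL\leq2n'\leq Rn$. Distinct codewords differ in at least $\delta_0n'/b\geq\delta_0r/2$ blocks.
\end{proof}

\section{Basics of decoding}\label{sec:decoding}

This section contains the three tools used in our analysis.

\subsection{Expansion is the same as decodability}

\begin{lemma}\label{lem:fibers}
If $\X$ is uniform on a finite nonempty set $S$, then for every function $f$ on $S$,
\[
\err(\X\mid f(\X))=1-\frac{|f(S)|}{|S|}.
\]
\end{lemma}

\begin{proof}
Any guessing rule is correct on at most one element of each fiber of $f$, and some rule is correct on exactly one element of each.
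\end{proof}

\subsection{Lossless condensers work with side information}

The definition of a lossless condenser refers only to uniform distributions on small sets. The blocks of a codeword will be neither uniform nor supported on small sets, so we need the following extension.

\begin{lemma}\label{lem:side}
Let $K_0\geq2$ be an integer, and let $(g_y)_{y\in Y}$ be a $(K_0,\eps_0)$-lossless family on $\zo^b$. For any jointly distributed $\W\in\zo^b$ and $\Z$,
\[
\E_{y\in Y}\,\err\big(\W\mid\Z,g_y(\W)\big)\leq\eps_0+\frac{H(\W\mid\Z)}{\log K_0}.
\]
If $\W$ takes at most $K_0$ values, then the left side is at most $\eps_0$.
\end{lemma}

\begin{proof}
Both sides are averages, over $z\sim\Z$, of the same quantities for the conditional distribution of $\W$ given $\Z=z$. We may therefore assume that $\Z$ is constant.

List the support of $\W$ as $w_1,w_2,\dots$ so that the probabilities satisfy $p_1\geq p_2\geq\cdots$. Let $t$ be the minimum of $K_0$ and the size of the support, and let $\tau:=\sum_{j>t}p_j$. For $i\in[t]$, put $S_i:=\{w_1,\dots,w_i\}$. Define $q_i:=p_i-p_{i+1}$ for $i<t$, and $q_t:=p_t$. The $q_i$ are nonnegative, and $p_j=\sum_{i=j}^tq_i$ for every $j\leq t$. In particular, $\sum_{i=1}^t i\,q_i=1-\tau$.

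Given the value $g_y(\W)$, we guess the earliest element of the list that $g_y$ maps to this value. Call an index $j$ \emph{$y$-first} if $g_y(w_j)\neq g_y(w_{j'})$ for all $j'<j$. The guess is correct exactly when the index of $\W$ is $y$-first, and the number of $y$-first indices in $[i]$ is $|g_y(S_i)|$. Hence the probability of a correct guess is at least
\[
\sum_{\substack{j\leq t\\ j\text{ is $y$-first}}}p_j=\sum_{i=1}^tq_i\,|g_y(S_i)|.
\]
Since $|S_i|=i\leq K_0$, the average of this expression over $y$ is at least
\[
(1-\eps_0)\sum_{i=1}^ti\,q_i=(1-\eps_0)(1-\tau)\geq1-\eps_0-\tau.
\]

It remains to bound $\tau$. If $\W$ takes at most $K_0$ values, then $\tau=0$. Otherwise $t=K_0$, and every $j>t$ satisfies $p_j\leq1/j<1/K_0$. Thus $H(\W)\geq\sum_{j>t}p_j\log(1/p_j)\geq\tau\log K_0$.
\end{proof}

\subsection{Revealing a few coordinates lowers the entropy of the others}

The last tool is a form of the pinning lemma, used by Montanari \cite{Mon08} in statistical inference and by Raghavendra and Tan \cite{RT12} in rounding semidefinite programs. We include its short proof. For $I=(i_1,\dots,i_s)$, write $\W_I:=(\W_{i_1},\dots,\W_{i_s})$.

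\begin{lemma}[Pinning]\label{lem:pinning}
For any jointly distributed $\W_1,\dots,\W_L$ and any integer $s\geq0$,
\[
\E_{I\in[L]^s}\,\E_{j\in[L]}\,H(\W_j\mid\W_I)\leq\frac{H(\W_1,\dots,\W_L)}{s+1}.
\]
\end{lemma}

\begin{proof}
Choose $i_1,\dots,i_{s+1}\in[L]$ independently and uniformly. For $0\leq t\leq s$, let
\[
e_t:=\E\,H(\W_{i_{t+1}}\mid\W_{i_1},\dots,\W_{i_t}),
\]
where the expectation is over the indices. For $t\geq1$, removing $\W_{i_1}$ from the conditioning and renaming the indices shows that $e_t\leq e_{t-1}$. By the chain rule,
\[
(s+1)e_s\leq\sum_{t=0}^se_t=\E\,H(\W_{i_1},\dots,\W_{i_{s+1}})\leq H(\W_1,\dots,\W_L).
\]
The left side of the lemma is $e_s$.
\end{proof}

\section{Explicit constructions}\label{sec:explicit}

We first show how to turn a small condenser into a large one. We then find the small condenser, and finally set the parameters.

\subsection{Large condensers from small condensers}

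\begin{lemma}[Lifting a condenser]\label{lem:lift}
Let $s\geq0$, $L\geq1$ and $K_0\geq2$ be integers. Suppose we are given:
\begin{itemize}
\item a $(K_0,\eps_0)$-lossless family of functions $g_y:\zo^b\to\zo^a$, for $y\in[D_0]$;
\item a map $\Enc:\zo^n\to(\zo^b)^r$, where $L$ divides $r$, such that $\dist(\Enc(x),\Enc(x'))\geq\Delta$ whenever $x\neq x'$.
\end{itemize}
Index the blocks of $w=\Enc(x)$ as $w_{u,j}$, for $u\in[r/L]$ and $j\in[L]$. For $I=(i_1,\dots,i_s)\in[L]^s$ and $y\in[D_0]$, define
\[
h_{I,y}(x):=\Big(\big(w_{u,i_1},\dots,w_{u,i_s}\big)_{u\in[r/L]},\ \big(g_y(w_{u,j})\big)_{u\in[r/L],\,j\in[L]}\Big).
\]
This family has $L^sD_0$ seeds and output length $(s/L+a/b)\cdot rb$. For every $K\geq1$, it is $(K,\eps)$-lossless with
\[
\eps=\frac{2}{\Delta}\left(\eps_0+\frac{\log K}{(s+1)\log K_0}\right).
\]
It is also $(K_0,2\eps_0/\Delta)$-lossless.
\end{lemma}

\begin{proof}
The number of seeds and the output length are immediate from the definition. Fix a nonempty $S\subseteq\zo^n$ with $|S|\leq K$. Let $\X$ be uniform on $S$, let $\W:=\Enc(\X)$, and write $\W_{u,I}:=(\W_{u,i_1},\dots,\W_{u,i_s})$. By Lemma~\ref{lem:fibers}, it suffices to show that
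\begin{equation}\label{eq:goal}
\E_{I,y}\,\err\big(\X\mid h_{I,y}(\X)\big)\leq\eps.
\end{equation}

\paragraph{Guessing each block.}
For each seed $(I,y)$ and each position $(u,j)$, let $\widehat{\W}^{I,y}_{u,j}$ be an optimal guess for $\W_{u,j}$ given the pair $(\W_{u,I},g_y(\W_{u,j}))$. This pair is part of $h_{I,y}(\X)$. Hence, for each seed, the whole word $\widehat{\W}^{I,y}\in(\zo^b)^r$ is a function of $h_{I,y}(\X)$.

Fix $u$, $j$ and $I$. The side information $\W_{u,I}$ does not depend on $y$, so Lemma~\ref{lem:side} gives
\[
\E_y\Pr\big[\widehat{\W}^{I,y}_{u,j}\neq\W_{u,j}\big]\leq\eps_0+\frac{H(\W_{u,j}\mid\W_{u,I})}{\log K_0}.
\]
The tuple $(\W_{u,1},\dots,\W_{u,L})$ is a function of $\X$, so its entropy is at most $\log K$. By Lemma~\ref{lem:pinning}, for every $u$,
\[
\E_{I,j}\,H(\W_{u,j}\mid\W_{u,I})\leq\frac{\log K}{s+1}.
\]
Averaging over $I$, $j$ and $u$, we conclude that
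\begin{equation}\label{eq:dist}
\E_{I,y}\,\E_{\X}\,\dist\big(\widehat{\W}^{I,y},\W\big)\leq\eps_0+\frac{\log K}{(s+1)\log K_0}.
\end{equation}

\paragraph{Correcting the mistakes.}
Our guess for $\X$ is a string whose encoding is closest to $\widehat{\W}^{I,y}$, with ties broken by any fixed rule. Distinct codewords are at distance at least $\Delta$, so this guess is correct whenever $\dist(\widehat{\W}^{I,y},\W)<\Delta/2$. By Markov's inequality, over the choice of $I$, $y$ and $\X$, the guess is wrong with probability at most $2/\Delta$ times the right side of \eqref{eq:dist}. This proves \eqref{eq:goal}.

Finally, if $|S|\leq K_0$, then each $\W_{u,j}$ takes at most $K_0$ values. The second part of Lemma~\ref{lem:side} lets us replace the right side of \eqref{eq:dist} by $\eps_0$, which gives the last claim.
\end{proof}

\subsection{Finding the small condenser}

The small condenser comes from the standard probabilistic argument, derandomized by conditional expectations. We record the underlying estimate separately, since we will use it again in Section~\ref{sec:applications}. Say that a set $S$ is \emph{$\eps$-bad} for a family $(f_y)_{y\in[D]}$ if $\E_y|f_y(S)|<(1-\eps)|S|$.

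\begin{lemma}\label{lem:random}
Let $f_1,\dots,f_D$ be independent, uniformly random functions with range $\zo^a$, and let $S$ be a subset of their domain of size $t\leq2^a$. Then
\[
\Pr[S\text{ is $\eps$-bad}]\leq2^{Dt}\cdot(t/2^a)^{\eps Dt}.
\]
\end{lemma}

\begin{proof}
Order the elements of $S$. Call $(x,y)\in S\times[D]$ a \emph{repeat} if $f_y(x)=f_y(x')$ for some earlier $x'\in S$. The number of repeats is $\sum_y(t-|f_y(S)|)$, so a bad set has more than $\eps Dt$ repeats. Expose the values $f_y(x)$ one at a time, in increasing order of $x$. Whatever has been exposed so far, the next pair is a repeat with probability at most $t/2^a$. Thus any fixed collection of more than $\eps Dt$ pairs consists entirely of repeats with probability at most $(t/2^a)^{\eps Dt}$. There are at most $2^{Dt}$ such collections.
\end{proof}

\begin{lemma}[The small condenser]\label{lem:small}
Fix a constant $\eps_0\in(0,1)$ and a constant integer $\rho\geq1$. For an integer $K_0\geq2$, define
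\[
a:=\big\lceil\max\{2\log K_0,\,4/\eps_0\}\big\rceil,\qquad b:=\rho a,\qquad D_0:=\lceil8\rho/\eps_0\rceil.
\]
A $(K_0,\eps_0)$-lossless family of $D_0$ functions $g_y:\zo^b\to\zo^a$ can be found deterministically in time $2^{O(K_0\log K_0)}$.
\end{lemma}

\begin{proof}
First choose the functions at random. We have $K_0/2^a\leq2^{-a/2}$, $a\eps_0\geq4$ and $D_0a\eps_0\geq8b$. By Lemma~\ref{lem:random}, a set of size $t\leq K_0$ is $\eps_0$-bad with probability at most
\[
2^{-D_0t(a\eps_0/2-1)}\leq2^{-D_0t\,a\eps_0/4}\leq2^{-2bt}.
\]
There are at most $2^{bt}$ sets of size $t$. The expected number of $\eps_0$-bad sets of size at most $K_0$ is therefore at most $\sum_{t=1}^{K_0}2^{-bt}<1$.

Now fix the $D_02^b$ values $g_y(w)$ one at a time. At each step, try all $2^a$ options and keep one that does not increase the conditional expectation of the number of bad sets. At the end this number is an integer less than $1$, so no set is bad.

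To implement a step, we sum, over all $2^{O(bK_0)}$ sets $S$, the conditional probability that $S$ is bad. This probability can be computed exactly in time $\poly(K_0,a,D_0)$, as follows. For each $y$, start with the number of distinct values already assigned to elements of $S$. Each unassigned element then increases the current count $v$ by one with probability $1-v/2^a$, and otherwise leaves it unchanged. Dynamic programming gives the distribution of $|g_y(S)|$, and convolving these independent distributions gives that of $\sum_y|g_y(S)|$. The total time is $2^{O(bK_0)}$, and $b=O(\log K_0)$.
\end{proof}

\subsection{The main explicit condenser}

We can now prove the condenser form of Theorem~\ref{thm:general}.

\begin{theorem}[Theorem~\ref{thm:general}, for condensers]\label{thm:condenser}
For all constants $\alpha,\eps,\delta\in(0,1)$, there are constants $D$ and $c>0$ such that the following holds. For all integers $n$ and $K$ with $2\leq K\leq2^{cn}$, there is a $(K,\eps)$-lossless family of $D$ functions from $n$ bits to at most $\alpha n$ bits. The functions can be evaluated in time $\poly(n)$, given access to a table of size $\poly(K)$ that can be computed deterministically in time $2^{O(K^\delta)}$.
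\end{theorem}

\begin{proof}
Define the constants
\[
\eps_0:=\frac{\eps\Delta}{4},\qquad s:=\left\lceil\frac{8}{\eps\Delta\delta}\right\rceil,\qquad\rho:=\left\lceil\frac{2R}{\alpha}\right\rceil,\qquad L:=\rho s.
\]
Let $K_0:=\lceil K^{\delta/2}\rceil$, so that $2\leq K_0\leq K$. Let $a$, $b$, $D_0$ and $g$ be given by Lemma~\ref{lem:small}. Since $a\leq(3+4/\eps_0)\log K$, we have $bL=\rho^2sa\leq n$ provided that we set
\[
c:=\frac{1}{\rho^2s\,(3+4/\eps_0)}.
\]
Lemma~\ref{lem:code} then supplies a code $\Enc$ with $rb\leq Rn$. Let $h$ be the family obtained from $g$ and $\Enc$ in Lemma~\ref{lem:lift}. We check its parameters.

The number of seeds is $D:=L^sD_0$, a constant. The output length is
\[
\left(\frac sL+\frac ab\right)rb\leq\frac2\rho\cdot Rn\leq\alpha n.
\]
Since $\log K_0\geq(\delta/2)\log K$, the error on sets of size at most $K$ is at most
\[
\frac2\Delta\left(\eps_0+\frac{2}{(s+1)\delta}\right)\leq\frac2\Delta\left(\frac{\eps\Delta}4+\frac{\eps\Delta}4\right)=\eps.
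\]

The table lists the values of $g$. It has $D_02^b=\poly(K)$ entries, and it is computed in time $2^{O(K^{\delta/2}\log K)}\leq2^{O(K^\delta)}$. Evaluating $h_{I,y}$ takes one call to $\Enc$ and $r=O(n)$ table lookups.
\end{proof}

\subsubsection*{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n=\lceil\log N\rceil$. Apply Theorem~\ref{thm:condenser} with $\alpha/2$ in place of $\alpha$, noting that $N^c\leq2^{cn}$, and use Fact~\ref{fact:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $K=\lceil(\log N)^C\rceil$ and $\delta=1/(2C)$. For large $N$ we have $K\leq N^c$. The table is computed in time $2^{O(\sqrt{\log N})}=N^{o(1)}$, after which the edges can be listed in time $N\cdot\polylog N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Here we reveal no blocks. Let $n=\lceil\log N\rceil$, and set
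\[
K_0:=\left\lceil\frac{\log N}{\log\log N}\right\rceil,\qquad\eps_0:=\frac{\eps\Delta}{2},\qquad\rho:=\left\lceil\frac{2R}{\alpha}\right\rceil.
\]
Lemma~\ref{lem:small} finds $g$ in time $2^{O(K_0\log K_0)}=\poly(N)$. Its input length is $b=O(\log\log N)$, which is at most $n$ for large $N$. Apply Lemmas~\ref{lem:code} and~\ref{lem:lift} with $s=0$ and $L=1$. By the last claim of Lemma~\ref{lem:lift}, the resulting family is $(K_0,\eps)$-lossless. Its output length is at most $Rn/\rho\leq\alpha n/2$. Its number of seeds is $\lceil8\rho/\eps_0\rceil$, which is at most $A/(\alpha\eps)$ for a constant $A$ depending only on $R$ and $\Delta$. Fact~\ref{fact:graph} completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Sampling expanders for large sets}

As in \cite{AK19}, we let one graph take care of the small sets, and a random graph take care of the rest.

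\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $n=\lceil\log N\rceil$, $\gamma=\eta\alpha/4$, $K_1=\lceil n^C\rceil$ and $K=N^{(1-\eta)\alpha}$. By Theorem~\ref{thm:condenser} with $\delta=1/(2C)$, we can construct in time $\poly(N)$ a $(K_1,\eps)$-lossless family $h$ with output length at most $\gamma n$ and a constant number of seeds. Repeating every seed the same number of times preserves losslessness, so we may assume that the seed set is $[D]$ for a constant $D\geq3/(\eps\gamma)$.

Let $a=\lfloor(\alpha-2\gamma)n\rfloor$, and sample independent, uniformly random functions $f_1,\dots,f_D:\zo^n\to\zo^a$. The algorithm outputs the graph of the family
\[
F_y(x):=(h_y(x),f_y(x)),
\]
restricted to $N$ left vertices. For large $N$, it has at most $D2^{(\alpha-\gamma)n}\leq N^\alpha$ right vertices.

For every $S$ and $y$, we have $|F_y(S)|\geq\max\{|h_y(S)|,|f_y(S)|\}$. So a set that is $\eps$-bad for $F$ must be $\eps$-bad for both $h$ and $f$, and in particular it must have size greater than $K_1$. Since $K\leq2^{(\alpha-4\gamma)n}$, we have $K/2^a\leq2^{-\gamma n}$ for large $n$. By Lemma~\ref{lem:random}, for each $t\leq K$, the probability that some set of size $t$ is $\eps$-bad for $f$ is at most
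\[
2^{nt}\cdot2^{Dt}\cdot2^{-\gamma\eps Dnt}\leq2^{-nt},
\]
once $n\geq D$. Summing over $t>K_1$, the failure probability is at most $2^{-nK_1}\leq2^{-(\log N)^C}$.
\end{proof}

\subsection{Codes and generators}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Take the graph from Theorem~\ref{thm:main} with $\eps=1/4$. Form its adjacency matrix, with one column for each left vertex and one row for each right vertex. Let $S$ be a nonempty set of at most $(\log N)^C$ columns, and let $u$ be the number of right vertices with exactly one neighbor in $S$. Counting edges gives $D|S|\geq u+2(|\Gamma(S)|-u)$, so
\[
u\geq2|\Gamma(S)|-D|S|\geq D|S|/2>0.
\]
Thus some row has exactly one nonzero entry among the columns in $S$. Over any field, no linear combination of these columns with all coefficients nonzero can vanish. As this holds for every such $S$, any $(\log N)^C$ columns are independent.
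\end{proof}

Used as a parity-check matrix, this defines a code of length $N$, rate at least $1-N^{\alpha-1}$ and distance greater than $(\log N)^C$. For the generator, we use the following theorem of Braverman.

\begin{theorem}[\cite{Bra10}]\label{thm:braverman}
For every $d$ there is a constant $C_d\geq1$ such that the following holds for all $T\geq2$ and $\xi\in(0,1/2]$. Every $(\log(T/\xi))^{C_d}$-wise independent distribution on bit strings fools circuits of depth $d$ and size $T$, with unbounded fan-in AND and OR gates and NOT gates, with error $\xi$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:prg}]
Let $P$ be the matrix from Corollary~\ref{cor:codes} with $C=3C_d$. On a seed $z$, the generator outputs $P^{\mathsf T}z$ over $\F_2$. Each output bit is the XOR of $D$ seed bits. Any $(\log N)^C$ output bits are linearly independent functions of $z$, and hence are jointly uniform. Apply Theorem~\ref{thm:braverman} with $T=1/\xi=N^{\log N}$, noting that $\log(T/\xi)=2\log^2N\leq\log^3N$ for large $N$.
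\end{proof}

\section{Impossibility results}\label{sec:impossibility}

The two observations in this section are folklore. We include them to explain the form of our results.

\subsection{The degree cannot be smaller}

\begin{proposition}\label{prop:degree}
Let $\alpha\in(0,1)$, $\eps\in(0,1/2)$ and $N\geq2$. Every $(2,\eps)$-lossless expander with $N$ left vertices and $M\leq N^\alpha$ right vertices has left degree $D\geq(1/\alpha-1)/(2\eps)$.
\end{proposition}

\begin{proof}
Let $j=\lceil1/\alpha\rceil-1$, so that $M^j<N$. Order the right vertices. By the pigeonhole principle, two left vertices have the same first $\min\{j,D\}$ neighbors. Applying expansion to this pair gives $2D-\min\{j,D\}\geq2(1-\eps)D$, that is, $\min\{j,D\}\leq2\eps D$. Since $2\eps<1$, the minimum must be $j$. Hence $2\eps D\geq j\geq1/\alpha-1$.
\end{proof}

\subsection{The neighbor functions cannot be linear}

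\begin{proposition}\label{prop:linear}
If $m<n$ and $\eps<1/2$, then no family of $D$ linear maps $h_y:\F_2^n\to\F_2^m$ is $(2^D,\eps)$-lossless.
\end{proposition}

\begin{proof}
Choose a nonzero vector from the kernel of each $h_y$, and let $S$ be the span of these vectors. Then $|S|\leq2^D$, and $|h_y(S)|\leq|S|/2$ for every $y$.
\end{proof}

In our construction, the code may be taken to be linear, and revealing blocks is a linear operation. All of the nonlinearity then comes from the small condenser $g$.

\section{Open problems}\label{sec:open}

The main problem is still to construct, in deterministic polynomial time, constant-degree lossless expanders with polynomial imbalance for $K=N^{\Omega(1)}$. Our degree grows with the exponent $C$, so even $K=(\log N)^{\omega(1)}$ at constant degree would be new. By Lemma~\ref{lem:lift}, it would be enough to find the small condenser of Lemma~\ref{lem:small} in time $2^{K_0^{o(1)}}$ with a constant number of seeds.

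A more modest goal is to improve the constants. Our degree is exponential in $C$, because the seed specifies all $s$ revealed positions independently. Can the optimal degree $O(1/(\alpha\eps))$ be achieved for every polylogarithmic set size?

Finally, for $K=\polylog N$ our graphs have a description of size $\polylog N$, but we need superpolylogarithmic time to find it. It would be interesting to remove this preprocessing and obtain a strongly explicit construction.

\begin{thebibliography}{HLM{\etalchar{+}}25}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AK19]{AK19}
B. Applebaum and E. Kachlon. Sampling graphs without forbidden subgraphs and unbalanced expanders with negligible error. In \emph{FOCS}, 2019.

\bibitem[AR16]{AR16}
B. Applebaum and P. Raykov. Fast pseudorandom functions based on expander graphs. In \emph{TCC}, 2016.

\bibitem[Bra10]{Bra10}
M. Braverman. Polylogarithmic independence fools $\mathsf{AC}^0$ circuits. \emph{Journal of the ACM}, 57(5), 2010.

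\bibitem[BZ23]{BZ23}
B. Bauwens and M. Zimand. Universal almost optimal compression and Slepian--Wolf coding in probabilistic polynomial time. \emph{Journal of the ACM}, 70(2), 2023.

\bibitem[Che09]{Che09}
M. Cheraghchi. Capacity achieving codes from randomness conductors. In \emph{ISIT}, 2009.

\bibitem[CRT23]{CRT23}
I. Cohen, R. Roth, and A. Ta-Shma. HDX condensers. In \emph{FOCS}, 2023.

\bibitem[CRVW02]{CRVW02}
M. Capalbo, O. Reingold, S. Vadhan, and A. Wigderson. Randomness conductors and constant-degree lossless expanders. In \emph{STOC}, 2002.

\bibitem[For66]{For66}
G. D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem[Gol11]{Gol11}
O. Goldreich. Candidate one-way functions based on expander graphs. In \emph{Studies in Complexity and Cryptography}, Springer, 2011.

\bibitem[Gol24]{Gol24}
L. Golowich. New explicit constant-degree lossless expanders. In \emph{SODA}, 2024.

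\bibitem[GUV09]{GUV09}
V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM}, 56(4), 2009.

\bibitem[HLMRZ25]{HLMRZ25}
J.-T. Hsieh, A. Lubotzky, S. Mohanty, A. Reiner, and R. Y. Zhang. Explicit lossless vertex expanders. In \emph{FOCS}, 2025.

\bibitem[Jus72]{Jus72}
J. Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Transactions on Information Theory}, 18(5), 1972.

\bibitem[KT22]{KT22}
I. Kalev and A. Ta-Shma. Unbalanced expanders from multiplicity codes. In \emph{RANDOM}, 2022.

\bibitem[Mon08]{Mon08}
A. Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.

\bibitem[MST06]{MST06}
E. Mossel, A. Shpilka, and L. Trevisan. On $\eps$-biased generators in $\mathsf{NC}^0$. \emph{Random Structures \& Algorithms}, 29(1), 2006.

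\bibitem[RT12]{RT12}
P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\bibitem[Sie04]{Sie04}
A. Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem[SS96]{SS96}
M. Sipser and D. Spielman. Expander codes. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem[TUZ07]{TUZ07}
A. Ta-Shma, C. Umans, and D. Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica}, 27(2), 2007.

\end{thebibliography}

\end{document}
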